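# Symmetry of least energy solutions without reflections or regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byeon, Jeanjean and Mariş proved that least energy solutions of $p$-Laplace systems in $\mathbb R^N$, $1<p\le N$, are radial, provided all minimizers of an associated constrained problem are $C^1$. For $p=N$ they also assume a sign condition on the potential. We remove both hypotheses and replace the Euclidean norm of the gradient by an arbitrary norm. The main result is a strict symmetrization principle for vector-valued Sobolev maps and Borel integrands. We also prove existence for $1<p<N$, and show that symmetry can fail for every $p>N$.

## 1. Introduction

### 1.1. Known results

Consider the system
$$-\operatorname{div}(|\nabla u_i|^{p-2}\nabla u_i)=\partial_iG(u)\quad\text{in }\mathbb R^N,\qquad i=1,\dots,m,$$
with no cooperativity assumption. Byeon, Jeanjean and Mariş [BJM] proved that its least energy solutions are radial for $1<p\le N$ under the following hypotheses:

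- the associated constrained problem has a minimizer;
- every minimizer is $C^1$ and solves the Euler–Lagrange system;
- solutions satisfy the Pohozaev identity;
- if $p=N$, then $G$ has a strict sign in a punctured neighbourhood of $0$, and the solution tends to $0$ at infinity.

For $m=1$ they also obtained constant sign and monotonicity.

Their proof rests on Mariş's theorem [M] that constrained minimizers of isotropic functionals are symmetric if all of them are $C^1$. That theorem develops the reflection method of Lopes [L]. Later work includes [JS], on more general scalar quasilinear equations, and [BHSTT], on multi-field bounces. Iterated reflections can produce a radial competitor without regularity (see for example [SV, §6]), but this does not give the symmetry of every minimizer.

A general norm has no reflection symmetries. For scalar problems one can use convex symmetrization [AFTL, VS] and its equality cases [FV], or isoperimetric arguments [DPV]. Rearranging the components of a vector field, however, does not preserve $\int G(u)$. To my knowledge, for non-cooperative systems and a general norm, even the existence of one symmetric minimizer was not known.

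### 1.2. The symmetrization principle

Throughout, $N\ge2$, $m\ge1$, and $H$ is any norm on $\mathbb R^N$. It need not be smooth or strictly convex. Put
$$\|x\|=\max_{H(\xi)\le1}\xi\cdot x,\qquad K=\{\|x\|\le1\},\qquad \kappa=|K|.$$
A map $u:\mathbb R^N\to\mathbb R^m$ is **$K$-radial** if $u(x)=U(\|x-a\|)$ a.e. for some $a$ and $U$. Write $[Du]=(H(\nabla u_1),\dots,H(\nabla u_m))$.

Let $F:\mathbb R^m\times[0,\infty)^m\to\mathbb R$ and $G:\mathbb R^m\to\mathbb R$ be Borel functions such that:

- **(F1)** $F(y,s)$ is strictly increasing in each $s_i$;
- **(F2)** either $F\ge0$, or $G\ge0$ and $F(y,0)\ge0$ whenever $G(y)=0$.

Set $F_u=F(u,[Du])$, $E(u)=\int F_u\,dx$ and $V(u)=\int G(u)\,dx$.

An **integrability class** is a set
$$\mathcal X=\Big\{u\in W^{1,1}_{\rm loc}(\mathbb R^N;\mathbb R^m):\ \int\Psi(u,[Du])\,dx<\infty\ \text{ for all }\Psi\in\mathcal S\Big\}.$$
Here $\mathcal S$ is a countable family of Borel functions $\Psi(y,s)\ge0$, nondecreasing in each $s_i$, which contains $|G(y)|$, $|F(y,0)|$ and $F(y,s)-F(y,0)$.

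**Theorem 1.** *Assume (F1) and (F2), and let $\mathcal X$ be an integrability class. If $u\in\mathcal X$ is not $K$-radial and $V(u)\ne0$, then there is a $K$-radial $v\in\mathcal X$ with*
$$V(v)=V(u)\qquad\text{and}\qquad E(v)<E(u).$$
*In particular, for $\lambda\neq0$, every minimizer of $E$ on $\{u\in\mathcal X:V(u)=\lambda\}$ is $K$-radial.*

No continuity, convexity, homogeneity or growth condition is imposed. Thus $F$ may contain a free boundary term $\mathbf 1_{\{y\neq0\}}$. The second alternative in (F2) covers problems with prescribed total mass.

### 1.3. Least energy solutions

Let $p>1$ and $G\in C(\mathbb R^m)\cap C^1(\mathbb R^m\setminus\{0\})$ with $G(0)=0$. Put $g=\nabla G$ away from $0$, $g(0)=0$, and
$$J(u)=\frac1p\int\sum_iH(\nabla u_i)^p\,dx,\qquad S=J-V,$$
$$\mathcal X_0=\{u\in W^{1,1}_{\rm loc}:\ Du\in L^p,\ G(u)\in L^1,\ |\{|u|>\varepsilon\}|<\infty\ \text{for all }\varepsilon>0\}.$$
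In this setting $\mathcal X$ denotes $\mathcal X_0$ or $\mathcal X_0\cap L^q$ with $1\le q<\infty$. These are integrability classes for $E=J$. They include the Brezis–Lieb class [BrL] and the $W^{1,p}$ setting, which are the spaces used in the applications in [BJM].

We say that $u\in\mathcal X$ solves $(E_\alpha)$ if $g(u)\in L^1_{\rm loc}$ and
$$J(u+\phi)\ge J(u)+\alpha\int g(u)\cdot\phi\,dx\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^N;\mathbb R^m).$$
When $H$ is differentiable away from $0$, convexity of $J$ makes this equivalent to
$$-\operatorname{div}\big(H(\nabla u_i)^{p-1}\nabla H(\nabla u_i)\big)=\alpha g_i(u)\quad\text{in }\mathcal D',\qquad i=1,\dots,m.$$
A *solution* means a solution of $(E_1)$. A *least energy solution* minimizes $S$ among nonzero solutions. The associated constrained problem is
$$\text{minimize }J\text{ on }\{V=1\}\ \text{ if }p<N,\qquad\text{on }\{u\ne0,\ V=0\}\ \text{ if }p=N.\tag{P}$$

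**Theorem 2.** *Let $1<p\le N$, and assume:*

- **(A)** *some minimizer of (P) solves $(E_\alpha)$ for some $\alpha>0$;*
- **(B)** *every solution satisfies $(N-p)J(u)=NV(u)$.*

*Then least energy solutions exist, and each has the form $U(\|x-a\|)$. If $m=1$, then $U$ does not change sign, $|U|$ is nonincreasing, and $|U|$ is strictly decreasing where $0<|U|<\sup|U|$.*

Conditions (A) and (B) follow from conditions (C1)–(C3), respectively (D1)–(D3), of [BJM]. Even for the Euclidean norm, Theorem 2 removes the $C^1$, sign and decay hypotheses.

The existence of minimizers of (P) for general $m$ and $p$ is listed as open in [BJM]. For $p<N$, Theorem 1 reduces it to a radial problem, and we obtain an unconditional statement.

**Theorem 3.** *Let $1<p<N$, $p^*=Np/(N-p)$ and $\mathcal X=\mathcal X_0$. Let $G\in C^1(\mathbb R^m)$ satisfy $G(0)=0$, $\sup G>0$, $|\nabla G(y)|\le C(1+|y|^{p^*-1})$, and*
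$$\limsup G(y)/|y|^{p^*}\le0\qquad\text{as }|y|\to0\text{ and as }|y|\to\infty.$$
*Then, for every norm $H$ and every $m$, conditions (A) and (B) hold. Hence least energy solutions exist and all of them are $K$-radial.*

The range $p\le N$ cannot be enlarged.

**Theorem 4.** *Let $p>N$, $m=N+1$, and let $H$ be Euclidean. There is $G\in C^2(\mathbb R^m)$, equal to $-|y|^p$ near $0$ and positive somewhere, such that least energy solutions exist in $\mathcal X_0$ and none of them is radial.*

**Scope.** We use integrability classes in place of the abstract reflection-invariant classes of [BJM, M]. The Euclidean $C^1$ theory of [M] also allows several constraints, gradient-dependent constraints and non-monotone $F$. We do not treat those.

**Method and credits.** We cut $\mathbb R^N$ into convex pieces, each carrying a share of $V(u)$ equal to its solid angle at infinity. In the limit the relevant pieces are half-lines, and each half-line yields a $K$-radial competitor. The bisection method is due to Payne–Weinberger [PW], Gromov–Milman [GM] and Lovász–Simonovits [LS]. Needles of diverging length were used for isoperimetry by Cavalletti–Manini [CM]. For the equality case we construct a convex function from power diagrams [AHA]. It plays the role of the guiding function in Klartag's localization [Kl].

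We use the following standard facts.

- The Brunn–Minkowski inequality holds for nonempty compact convex sets. For sets with interior, equality holds only if they are homothetic [Sch].
- For $x\ne0$, the subdifferential of the norm is $\partial\|x\|=\{\eta:H(\eta)=1,\ \eta\cdot x=\|x\|\}$.
- Subdifferentials of finite convex functions are upper semicontinuous. If such functions converge pointwise to a finite limit, their gradients converge a.e. [R, §§24–25].

## 2. Decomposition into half-lines

Call $r:[0,\infty)\to[0,\infty)$ a **volume radius** if it is continuous and concave, $r(0)=0$, and $r(t)\ge t$. Then $r'\ge1$ a.e., and $r$ is a locally bi-Lipschitz homeomorphism of $(0,\infty)$. Let $d\nu_r=\kappa Nr^{N-1}r'\,dt$. For a curve $U$ in $\mathbb R^m$, write $[U']=(|U_1'|,\dots,|U_m'|)$.

**Lemma 5.** *Let $r$ be a volume radius. Let $U\in W^{1,1}_{\rm loc}((0,\infty);\mathbb R^m)$ satisfy $\int_0^b(|U|+|U'|)\,d\nu_r<\infty$ for all $b<\infty$. Then $v(x)=U(r^{-1}(\|x\|))$ belongs to $W^{1,1}_{\rm loc}(\mathbb R^N)$, and for Borel $\Psi\ge0$,*
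$$\int\Psi(v,[Dv])\,dx=\int_0^\infty\Psi\big(U,[U']/r'\big)\,d\nu_r.\tag{1}$$

*Proof.* The map $x\mapsto t=r^{-1}(\|x\|)$ pushes Lebesgue measure forward to $\nu_r$. Since $H(\nabla\|x\|)=1$ a.e., the chain rule gives $[Dv]=[U'(t)]/r'(t)$ away from the origin. This proves (1), and shows that $v$ and $Dv$ are integrable near $0$. A point is removable for $W^{1,1}$ when $N\ge2$. ∎

A **cell** is a finite intersection $C=\bigcap_j\{n_j\cdot x>c_j\}$ of open half-spaces. If $C\neq\emptyset$, the recession cone of $\overline C$ is $\operatorname{rec}C=\bigcap_j\{n_j\cdot x\ge0\}$. Define
$$\theta(C)=\lim_{R\to\infty}\frac{|C\cap RK|}{|RK|}=\frac1\kappa\Big|K\cap\bigcap_j\{n_j\cdot x>0\}\Big|.$$

Let $f\in L^1(\mathbb R^N)$, possibly sign-changing, with $\int f=1$. An **$f$-balanced partition** is a finite family $\mathcal P$ of disjoint nonempty cells, covering almost all of $\mathbb R^N$, such that $\int_Cf=\theta(C)$ for all $C\in\mathcal P$. We always use Borel representatives of functions.

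**Proposition 6.** *Let $\mathcal P$ be $f$-balanced. There are a probability measure $\rho$ and a measurable family of Radon measures $\mu_z$ on $\mathbb R^N$ with*
$$dx=\int\mu_z\,d\rho(z),\tag{2}$$
*such that for $\rho$-a.e. $z$:*

1. *$\mu_z$ is concentrated on one cell $C(z)\in\mathcal P$, and $\theta_z:=\int f\,d\mu_z\ge0$.*
2. *If $\theta_z>0$, there are $a\in\mathbb R^N$, $\omega\in\partial K\cap\operatorname{rec}C(z)$ and a volume radius $r$ such that $\mu_z$ is the image of $\theta_z\nu_r$ under $t\mapsto a+t\omega$.*

Note that $\int\theta_z\,d\rho=1$ by (2).

*Proof.* **Bisection.** Enumerate as $A_1,A_2,\dots$ the affine subspaces of codimension two defined over $\mathbb Q$. Put $\mathcal P_0=\mathcal P$.

Given $C\in\mathcal P_{n-1}$, rotate an open half-space $\Pi_s$, $0\le s\le\pi$, about $A_n\subset\partial\Pi_s$. The function
$$s\mapsto\int_{C\cap\Pi_s}f-\theta(C\cap\Pi_s)$$
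is continuous, and its values at $0$ and $\pi$ sum to zero. So it vanishes for some $s$. Cut $C$ along that hyperplane. Doing this for every $C$ and discarding empty cells gives an $f$-balanced partition $\mathcal P_n$.

For a.e. $z\in\mathbb R^N$, let $C_n(z)\in\mathcal P_n$ be the cell containing $z$, and put $L_z=\bigcap_n\overline{C_n(z)}$. This closed convex set has dimension at most one. Otherwise it contains a triangle, and some $A_n$ meets the plane of that triangle in exactly one point, interior to the triangle. Every hyperplane containing $A_n$ then has points of the triangle strictly on both sides, contradicting $L_z\subset\overline{C_n(z)}$.

**Limit measures.** Let $\rho=\gamma\,dx$ be the standard Gaussian measure. Let $\rho_z$ be its regular conditional probabilities given the $\sigma$-algebra generated by all the cells of all the $\mathcal P_n$. Put $\mu_z=\gamma^{-1}\rho_z$. Then (2) holds, and for a.e. $z$ the measure $\mu_z$ is concentrated on $\bigcap_nC_n(z)$.

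Set $\mu_{n,z}=\mathbf 1_{C_n(z)}\,dx/\rho(C_n(z))$. For $\phi\in L^1(dx)$, martingale convergence applied to $\phi/\gamma$ gives
$$\int\phi\,d\mu_{n,z}\to\int\phi\,d\mu_z\qquad\text{for a.e. }z.$$
Apply this to $f$ and to a countable dense family of compactly supported continuous functions. For a.e. $z$ we obtain
$$\mu_{n,z}\to\mu_z\ \text{ vaguely},\qquad \frac{\theta(C_n(z))}{\rho(C_n(z))}\to\theta_z.$$
In particular, assertion 1 holds.

**Shape of the limit.** Fix such a $z$. For $(c,t)\in L_z\times[0,\infty)$ put
$$\Phi_n(c,t)=\mu_{n,z}(c+tK)^{1/N},\qquad\Phi(c,t)=\mu_z(c+tK)^{1/N}.$$
The Brunn–Minkowski inequality for the nonempty convex sets $\overline{C_n(z)}\cap(c+tK)$ shows that $\Phi_n$ is jointly concave. These sets contain $c+(tK\cap\operatorname{rec}C_n(z))$, so
$$\Phi_n(c,t)^N\ge\kappa t^N\,\theta(C_n(z))/\rho(C_n(z)).$$
Vague convergence gives, for $\varepsilon>0$,
$$\limsup_n\Phi_n(c,t)\le\Phi(c,t)\le\liminf_n\Phi_n(c,t+\varepsilon).$$
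Also $\Phi$ is right-continuous in $t$. Hence $\Phi$ is jointly concave, and
$$\Phi(c,t)^N\ge\theta_z\kappa t^N.\tag{3}$$

Suppose $\theta_z>0$. By (3), $L_z$ is unbounded. If it were a line, the nonnegative concave function $\Phi(\cdot,1)$ would be constant on it. Then $\mu_z(c+tK)=O(t)$ as $t\to\infty$, contradicting (3).

Thus $L_z=a+[0,\infty)\omega$ with $\|\omega\|=1$, and $\omega\in\operatorname{rec}C_0(z)$. The function $\Phi(\cdot,0)$ is nonnegative, concave, and zero off a countable set, so $\Phi(a,0)=0$. Therefore $r(t)=(\theta_z\kappa)^{-1/N}\Phi(a,t)$ is a volume radius, and assertion 2 follows. ∎

**Lemma 7.** *Assume (F1), and let $u$ belong to an integrability class $\mathcal X$. In Proposition 6, for a.e. $z$ with $\theta_z>0$, Lemma 5 applies to $U(t)=u(a+t\omega)$. It gives a $K$-radial map $v_z\in\mathcal X$ with*
$$\theta_zV(v_z)=\int G(u)\,d\mu_z,\qquad \theta_zE(v_z)\le\int F_u\,d\mu_z.\tag{4}$$
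*If equality holds in the second relation, then $|\nabla u_i\cdot\omega|=H(\nabla u_i)$ $\mu_z$-a.e. for all $i$.*

*Proof.* Choose smooth $u^k$ with $\|u^k-u\|_{W^{1,1}(B_k)}\le2^{-k}$. By (2), for a.e. $z$,
$$\sum_k\int_{B_k}\big(|u^k-u|+|Du^k-Du|\big)\,d\mu_z<\infty,$$
and $\Psi(u,[Du])\in L^1(\mu_z)$ for every $\Psi\in\mathcal S$.

Since $d\nu_r\ge\kappa Nt^{N-1}dt$, it follows that $U\in W^{1,1}_{\rm loc}(0,\infty)$, with $U_i'(t)=\nabla u_i(a+t\omega)\cdot\omega$. The integrability hypothesis of Lemma 5 also follows. Along the half-line,
$$|U_i'|/r'\le|\nabla u_i\cdot\omega|\le H(\nabla u_i).$$
All the assertions now follow from (1), the monotonicity of each $\Psi\in\mathcal S$, and (F1). ∎

The next lemma is classical for $f\ge0$ [AHA]. We need it for signed $f$.

**Lemma 8.** *Let $\Xi\subset\mathbb R^N$ be finite, and let $\tau_\xi>0$ satisfy $\sum_{\xi\in\Xi}\tau_\xi=1=\int f$. There is $\psi\in\mathbb R^\Xi$ such that the cells*
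$$C_\xi=\{x:\ \xi\cdot x-\psi_\xi>\xi'\cdot x-\psi_{\xi'}\ \text{ for all }\xi'\in\Xi\setminus\{\xi\}\}$$
*satisfy $\int_{C_\xi}f=\tau_\xi$.*

*Proof.* The functions $I_\xi(\psi)=\int_{C_\xi}f$ are continuous and sum to $1$. Choose $M>0$ so large that
$$\int_{\{(\xi-\xi')\cdot x>M\}}|f|<\tau_\xi\qquad\text{for all }\xi\ne\xi'.$$
Compose $\psi\mapsto\psi+I(\psi)-\tau$ with the nearest-point projection onto $[0,M]^\Xi$. By Brouwer's theorem this map has a fixed point $\psi$.

If $I(\psi)\ne\tau$, there are $\xi,\xi'$ with $I_\xi>\tau_\xi$ and $I_{\xi'}<\tau_{\xi'}$. The fixed point property forces $\psi_\xi=M$ and $\psi_{\xi'}=0$. Then $C_\xi\subset\{(\xi-\xi')\cdot x>M\}$, so $I_\xi<\tau_\xi$, a contradiction. ∎

## 3. Rigidity and the proof of Theorem 1

The following proposition allows $V(u)=0$, which is needed for $p=N$.

**Proposition 9.** *Assume (F1) and (F2). Let $u\in\mathcal X$ be nonconstant, and let $f\in L^1$ with $\int f=1$. Suppose that:*

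- **(a)** *$E(v)\ge E(u)$ for every nonconstant $K$-radial $v\in\mathcal X$ with $V(v)=V(u)$;*
- **(b)** *for the decomposition of every $f$-balanced partition and for a.e. $z$, we have $\int G(u)\,d\mu_z=\theta_zV(u)$, and $v_z$ is nonconstant if $\theta_z>0$.*

*Then $u$ is $K$-radial.*

*Proof.* **Step 1: equality on almost every piece.** Fix an $f$-balanced partition $\mathcal P$. We claim that for a.e. $z$,
$$\int F_u\,d\mu_z\ge\theta_zE(u).\tag{5}$$
If $\theta_z>0$, this follows from (4), (a) and (b). If $\theta_z=0$, then $\int G(u)\,d\mu_z=0$. Either alternative in (F2) then gives $F(u,0)\ge0$ $\mu_z$-a.e. So (5) holds in this case too, and equality forces $Du=0$ $\mu_z$-a.e.

Both sides of (5) have $\rho$-integral $E(u)$. Hence equality holds for a.e. $z$. Integrating over those $z$ with $C(z)=C$ gives
$$\int_Cq\,dx=\theta(C)\int_{\mathbb R^N} q\,dx\qquad\text{for }C\in\mathcal P,\quad q\in\{f,\ G(u),\ F_u\}.\tag{6}$$
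The equality statement in Lemma 7 also gives the following.

> **(★)** For $C\in\mathcal P$ and a.e. $x\in C$ with $Du(x)\ne0$, there is $\omega\in\partial K\cap\operatorname{rec}C$ such that $|\nabla u_i(x)\cdot\omega|=H(\nabla u_i(x))$ for all $i$.

Indeed, the exceptional set is Borel, by compactness of $\partial K\cap\operatorname{rec}C$, and it is $\mu_z$-null for a.e. $z$.

**Step 2: all the $\nabla u_i$ are parallel to the gradient of one convex function.** Let $Q_k$ be the closed Euclidean $1/k$-neighbourhood of $\{H\le1\}$. It has a unique outer unit normal at each boundary point.

Choose a polytope with vertex set $\Xi_k\subset\partial Q_k$, within Hausdorff distance $1/k$ of $Q_k$, such that each normal cone
$$\Gamma_\xi=\{x:(\xi-\xi')\cdot x\ge0\ \text{ for all }\xi'\in\Xi_k\},\qquad\xi\in\Xi_k,$$
meets $S^{N-1}$ in a set of diameter at most $1/k$. Every inscribed polytope close enough to $Q_k$ has this property. Otherwise compactness would give a boundary point of $Q_k$ with two different unit normals.

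The functions $h_k(x)=\max_{\xi\in\Xi_k}\xi\cdot x$ converge to $\|x\|$, and $\nabla h_k=\xi$ in the interior of $\Gamma_\xi$.

Apply Lemma 8 with $\tau_\xi=|K\cap\Gamma_\xi|/\kappa>0$. Since $\operatorname{rec}C_\xi=\Gamma_\xi$, we have $\theta(C_\xi)=\tau_\xi$. Thus the cells $C_\xi$ form an $f$-balanced partition. Put
$$\varphi_k(x)=\max_{\xi\in\Xi_k}(\xi\cdot x-\psi_\xi),$$
adding a constant so that $\varphi_k(0)=0$. By (6), for any function $\zeta$ on $\Xi_k$,
$$\int\zeta(\nabla\varphi_k)\,q\,dx=\Big(\int q\,dx\Big)\,\frac1\kappa\int_K\zeta(\nabla h_k)\,dx,\qquad q\in\{f,G(u),F_u\}.\tag{7}$$
The $\varphi_k$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly to a convex function $\varphi$, and $\nabla\varphi_k\to\nabla\varphi$ a.e. In particular, $H(\nabla\varphi)=1$ a.e.

Define the uniformly bounded quantities
$$d_k(\xi)=\sup\{|\eta-\xi|:\ \eta\in\partial\|\omega\|,\ \omega\in\Gamma_\xi\setminus\{0\}\},\qquad\delta_k=d_k(\nabla\varphi_k).$$
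For a.e. $x$, the norm is differentiable at $x$ and $\nabla h_k(x)\to\nabla\|x\|$. Moreover, the cones $\Gamma_{\nabla h_k(x)}$ shrink to the ray through $x$. Upper semicontinuity of the subdifferential gives $d_k(\nabla h_k(x))\to0$. By (7) and dominated convergence,
$$\int\delta_kF_u\,dx\to0,\qquad\int\delta_kG(u)\,dx\to0.$$

We claim that, along a subsequence, $\delta_k\to0$ a.e. on $\{Du\ne0\}$.

- If $F\ge0$, this holds because $F_u>0$ on that set.
- Under the second alternative in (F2), we first get $\delta_k\to0$ a.e. on $\{G(u)>0\}$. Dominated convergence then gives $\int_{\{G(u)=0\}}\delta_kF_u\to0$. On $\{G(u)=0\}$ we have $F_u\ge0$, strictly where $Du\neq0$, and the claim follows.

By (★), at a.e. point where $\nabla u_i\ne0$, one of the vectors $\pm\nabla u_i/H(\nabla u_i)$ lies within $\delta_k$ of $\nabla\varphi_k$. Therefore
$$\nabla u_i\in\mathbb R\,\nabla\varphi\quad\text{a.e.},\qquad i=1,\dots,m.\tag{8}$$

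**Step 3: $u$ is a function of $\varphi$.** The sublevel sets of $\varphi$ are bounded. Otherwise convexity gives $e\ne0$ with $\nabla\varphi\cdot e\le0$ a.e. Take $q=f$ and $\zeta(\xi)=\max(\xi\cdot e,0)$ in (7), and let $k\to\infty$. We find $\nabla\|x\|\cdot e\le0$ a.e. in $K$, hence a.e. in $\mathbb R^N$. This is impossible, since $\|x+te\|\to\infty$ as $t\to\infty$.

Normalize so that $\min\varphi=\varphi(b)=0$. The set $\{\varphi=0\}$ is null, because $\nabla\varphi\ne0$ a.e. Along each ray from $b$, the slope of $\varphi$ at $x$ is at least $\varphi(x)/|x-b|$. Hence
$$\Lambda(x)=\Big(\varphi(x),\frac{x-b}{|x-b|}\Big)$$
is a locally bi-Lipschitz homeomorphism from $\{\varphi>0\}$ onto $(0,\infty)\times S^{N-1}$.

The spherical derivatives of $\varphi\circ\Lambda^{-1}$ vanish. By (8) and the chain rule, so do those of the Sobolev map $u\circ\Lambda^{-1}$. Since $S^{N-1}$ is connected, there is $U\in W^{1,1}_{\rm loc}(0,\infty)$ with
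$$u=U(\varphi),\qquad[Du]=[U'(\varphi)]\qquad\text{a.e.}$$

**Step 4: the relevant sublevel sets are concentric copies of $K$.** Put $\Omega_t=\{\varphi\le t\}$ and $r(t)=(|\Omega_t|/\kappa)^{1/N}$. Since $H(\nabla\varphi)=1$ a.e.,
$$\Omega_t+sK\subset\Omega_{t+s}\qquad(s,t\ge0).\tag{9}$$
So $r(t)\ge t$. The function $r$ is right-continuous, vanishes at $0$, and is concave by Brunn–Minkowski. Thus it is a volume radius, and $\varphi$ pushes Lebesgue measure forward to $\nu_r$.

Lemma 5 gives a nonconstant $K$-radial $v\in\mathcal X$ with $V(v)=V(u)$ and
$$E(v)=\int F(U,[U']/r')\,d\nu_r\le\int F(U,[U'])\,d\nu_r=E(u).$$
By (a), equality holds. Hence $U'=0$ a.e. on $\{r'>1\}$.

Since $r'$ is nonincreasing and $U$ is nonconstant, there is $t_0\in[0,\infty)$ such that $U$ is constant on $(0,t_0)$ and $r'=1$ on $(t_0,\infty)$. For $t>t_0$ and $s>0$, (9) gives
$$|\Omega_t|^{1/N}+|sK|^{1/N}\le|\Omega_t+sK|^{1/N}\le|\Omega_{t+s}|^{1/N}=|\Omega_t|^{1/N}+|sK|^{1/N}.$$
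So $\Omega_t$ is homothetic to $K$, and $\Omega_{t+s}=\Omega_t+sK$. Consequently $\Omega_t=a+r(t)K$ for all $t>t_0$, with $a$ independent of $t$. Taking the intersection gives the same formula for $t=t_0$.

The map $u$ is a.e. constant on $\Omega_{t_0}$, and $\varphi(x)=r^{-1}(\|x-a\|)$ outside it. Hence $u$ is $K$-radial. ∎

**Proof of Theorem 1.** Suppose no such $v$ exists. Then (a) holds. Take $f=G(u)/V(u)$. The identity in (b) is then the definition of $\theta_z$, and (4) gives $V(v_z)=V(u)\ne0$. A constant map in $\mathcal X$ has $V=0$, so neither $u$ nor $v_z$ is constant. By Proposition 9, $u$ is $K$-radial, a contradiction. ∎

## 4. Proof of Theorem 2

From now on $E=J$, and $\mathcal X$ is as in §1.3. The only constant map in $\mathcal X$ is $0$. Let $T$ be the infimum in (P).

Every $K$-radial map in $\mathcal X$ tends to $0$ at infinity. Indeed, its profile is uniformly continuous on $[1,\infty)$, and the sets $\{|u|>\varepsilon\}$ have finite measure.

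**Proposition 10.** *Let $p=N$, let $G$ be continuous with $G(0)=0$, and let $u$ minimize (P). Then there is $\sigma\in\{\pm1\}$ such that*
$$J(v)\ge T\quad\text{for every nonzero $K$-radial }v\in\mathcal X\text{ with }\sigma V(v)\ge0.\tag{10}$$
*Moreover, $u$ is $K$-radial.*

*Proof.* We have $T=J(u)>0$. Suppose (10) fails for both signs. Then there are $K$-radial $v_1,v_2\in\mathcal X$ with $J(v_j)<T$ and $V(v_1)<0<V(v_2)$. Choose $w\in C_c^\infty\setminus\{0\}$ with
$$J(w)^{1/N}+J(v_j)^{1/N}<T^{1/N},\qquad j=1,2.$$
By the definition of $T$, $V(w)\ne0$. Let $v$ be the one of $v_1,v_2$ with $V(v)V(w)<0$. Dilations preserve $J$, so we may assume $|V(w)|>|V(v)|$.

Since $v\to0$ at infinity, $V(v+w(\cdot-b))\to V(v)+V(w)$ as $|b|\to\infty$. Fix $|b|$ large. The maps $v+sw(\cdot-b)$, $0\le s\le1$, are nonzero elements of $\mathcal X$. They have $J<T$, because $J^{1/N}$ is a seminorm. Along this path $V$ is continuous and changes sign. This contradicts the definition of $T$ and proves (10).

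Now apply Proposition 9 with
$$f=\big(F_u+\sigma G(u)\big)/T.$$
Condition (a) holds by minimality. To check (b), put $j_z=\int F_u\,d\mu_z\ge0$ and $\ell_z=\sigma\int G(u)\,d\mu_z$. Then $j_z+\ell_z=T\theta_z$.

If $\ell_z>0$, then $\theta_z>0$ and $\sigma V(v_z)>0$. By (4) and (10), $j_z\ge T\theta_z$, a contradiction. So $\ell_z\le0$ a.e. Since $\int\ell_z\,d\rho=\sigma V(u)=0$, we get $\ell_z=0$ and $j_z=T\theta_z$ a.e.

Finally, the null set $\{u=0,\ Du\ne0\}$ is $\mu_z$-null for a.e. $z$. If $\theta_z>0$ and $v_z$ were constant, then $u=0$ $\mu_z$-a.e., so $j_z=0$, a contradiction. Thus (b) holds, and $u$ is $K$-radial. ∎

**Symmetry.** The reduction to (P) is the scaling argument of [BJM]. If $w$ is the minimizer in (A), then $w_*=w(\alpha^{-1/p}\,\cdot)$ is a solution. By (B), every solution has $S=\frac pNJ$.

If $p=N$, every nonzero solution is admissible in (P), and $J(w_*)=T$. So least energy solutions exist and minimize (P). Proposition 10 applies.

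If $p<N$, scaling gives
$$J(v)\ge T\,V(v)^{1-p/N}\qquad\text{whenever }V(v)>0.\tag{11}$$
With (B), every nonzero solution $u$ therefore satisfies
$$J(u)^{p/N}\ge T\Big(\frac{N-p}N\Big)^{1-p/N}.$$
Equality holds exactly when $u$ minimizes $J$ on $\{V=V(u)\}$, and it holds for $w_*$. So least energy solutions exist and are constrained minimizers with $V>0$. Theorem 1 applies.

**The scalar case.** For sign and monotonicity we follow [BJM, §3]. Let $u=U(\|x\|)$ be a least energy solution. Suppose $\max(u,0)$ and $\min(u,0)$ are both nonzero. Both $J$ and $V$ split additively between them, and each part has $0<J<J(u)$.

- If $p=N$, one part has $\sigma V\ge0$, contradicting (10).
- If $p<N$ and both parts have $V>0$, then (11) contradicts the strict subadditivity of $t^{1-p/N}$. Otherwise one part has $V\ge V(u)$, again contradicting (11).

So $u$ has one sign, say $u\ge0$.

The Euclidean values of $J$ and $V$ at $U(|x|)$ are $|B_1|/\kappa$ times $J(u)$ and $V(u)$. Let $U^*(|x|)$ be the Schwarz rearrangement of $U(|x|)$. Then $U^*(\|x\|)$ is a competitor for $u$, so equality holds in the Pólya–Szegő inequality for $U(|x|)$. Equality forces almost every superlevel set to be a ball up to a null set [BZ]. Hence $U$ is nonincreasing.

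Finally, suppose $U=c$ on $[r_1,r_2]$, with $r_1<r_2$ and $0<c<\sup U$. For $0<\|b\|<r_2-r_1$, the function
$$\min(u,c)+\max\big(u(\cdot-b)-c,\,0\big)$$
is another constrained minimizer. Its superlevel sets have different centres, contradicting Theorem 1 or Proposition 10. ∎

## 5. Proof of Theorem 3

**Lemma 11.** *Let $p>1$ and $G\in C^1(\mathbb R^m)$, with $G(0)=0$ and $\nabla G(0)=0$. Every solution $u$ with $g(u)\in L^{p/(p-1)}_{\rm loc}$ satisfies $(N-p)J(u)=NV(u)$.*

*Proof.* By density, compactly supported $W^{1,p}$ maps are admissible test functions. Let $X(x)=\chi(x/R)x$, where $\chi\in C_c^\infty$ equals $1$ on $B_1$. Put $u^t=u\circ(\mathrm{id}+tX)$.

The matrix $DX$ is bounded uniformly in $R$ and is the identity on $B_R$. For small $|t|$, a change of variables gives
$$\big|J(u^t)-(1+t)^{p-N}J(u)\big|\le C|t|\int_{|x|>R/2}|Du|^p.$$
Also $(u^t-u)/t\to Du\,X$ in $L^p$. Test with $\phi=u^t-u$ and let $t\to0$ from both sides. This gives
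$$\Big|(p-N)J(u)-\int g(u)\cdot Du\,X\Big|\le C\int_{|x|>R/2}|Du|^p.$$
By the chain rule, the integral on the left equals $-\int G(u)\operatorname{div}X$. It tends to $-NV(u)$ as $R\to\infty$. ∎

**Proof of (A).** Write $G=G^+-G^-$ with $G^\pm\ge0$. We have $G^+\le C|y|^{p^*}$, so Sobolev's inequality gives $T>0$. Take $y_0$ with $G(y_0)>0$. A map equal to $y_0$ on a large ball and cut off in a unit shell has $V>0$. Hence $T<\infty$.

By Theorem 1, there is a minimizing sequence $u^n$ that is $K$-radial about $0$. We now use radial compactness as in [BeL]. Hölder's inequality gives $|u^n(x)|\le C\|x\|^{1-N/p}$. Along a subsequence, $u^n\to u$ a.e., with $u\in L^{p^*}$ and $J(u)\le T$.

For $\varepsilon>0$, the function $(G(y)-\varepsilon|y|^{p^*})^+$ is bounded, continuous and zero near $0$. Its integrals along $u^n$ therefore converge, by dominated convergence. Since $u^n$ is bounded in $L^{p^*}$, letting $\varepsilon\to0$ gives
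$$\limsup_n\int G^+(u^n)\le\int G^+(u).$$
Fatou's lemma for $G^-$ yields $u\in\mathcal X_0$ and $V(u)\ge1$. By (11), $V(u)=1$ and $J(u)=T$.

For $\phi\in C_c^\infty$, the growth bound on $g$ makes $V(u+t\phi)$ differentiable in $t$. Convexity of $J$ and (11) give
$$J(u+\phi)-J(u)\ge\lim_{t\downarrow0}\frac{J(u+t\phi)-J(u)}t\ge\frac{N-p}N\,T\int g(u)\cdot\phi.$$
This proves (A).

**Proof of (B).** By Lemma 11, it suffices to show that a solution $u$ lies in $L^q_{\rm loc}$ for every $q<\infty$. We use the Brezis–Kato iteration [BK].

Since $u\in L^{p^*}$, compactly supported $W^{1,p}$ maps are admissible test functions. Fix $\beta,M>0$ and a smooth cutoff $\eta\ge0$. Put
$$b_i=\min(|u_i|,M)^\beta,\qquad w=\max_ib_i|u_i|,\qquad\phi_i=-t\eta^pb_i^pu_i.$$
For small $t>0$, the triangle inequality gives
$$H(\nabla u_i+\nabla\phi_i)\le(1-t\eta^pb_i^p)H(\nabla u_i)+tp\,\eta^{p-1}b_i^p|u_i|\,H(\nabla\eta).$$
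Insert this in $(E_1)$, divide by $t$, and let $t\downarrow0$. Young's inequality and the growth bound on $g$ give
$$\sum_i\int\eta^pb_i^p|\nabla u_i|^p\le C\int\big(|\nabla\eta|^pw^p+\eta^p+\eta^p|u|^{p^*-p}w^p\big).$$
By Sobolev's inequality, $\|\eta w\|_{L^{p^*}}^p$ obeys the same bound, with a constant depending on $\beta$ but not on $M$.

The integral of the last term over $\{|u|>L\}$ is at most
$$\|u\mathbf 1_{\{|u|>L\}}\|_{L^{p^*}}^{p^*-p}\,\|\eta w\|_{L^{p^*}}^p,$$
so it can be absorbed for large $L$. Letting $M\to\infty$, we find that $u\in L^{p(1+\beta)}_{\rm loc}$ implies $u\in L^{p^*(1+\beta)}_{\rm loc}$. Iteration completes the proof. ∎

## 6. Proof of Theorem 4

Let $p>N$. By Morrey's inequality, a bound on $J$ gives a uniform modulus of continuity. So maps in $\mathcal X_0$ are continuous and tend to $0$ at infinity. For potentials equal to $-|y|^p$ near $0$, it follows that $\mathcal X_0=W^{1,p}$.

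Fix a unit vector $e\in\mathbb R^{N+1}$ and $0\le\beta\in C_c^\infty(B_{3/4}(e))$ with $\beta=1$ on $B_{1/2}(e)$. We first consider
$$G_0(y)=-|y|^p-A\beta(y),\qquad A>0.$$
Its energy $S_0$ controls $\|u\|_{W^{1,p}}^p$ and is weakly lower semicontinuous.

**Step 1: a nonzero solution exists.** If $u\in W^{1,p}$ omits the value $e$, let $\deg u$ be the degree of
$$(u-e)/|u-e|:\ \mathbb R^N\cup\{\infty\}\to S^N.$$
The set $\mathcal O$ of such maps with nonzero degree is open in $W^{1,p}$. It contains a compactly supported smooth map $u^0$ with $|u^0-e|\equiv1$. The number $M=S_0(u^0)+1$ does not depend on $A$.

If $J(u)\le M$ and $|u-e|<1/4$ somewhere, then $\beta(u)=1$ on a ball of radius bounded below independently of $A$. We may therefore fix $A$ so large that $S_0(u)\le M$ implies $|u-e|\ge1/4$ everywhere.

Let $u^n$ be a minimizing sequence for $S_0$ in $\mathcal O$. By equicontinuity and the $L^p$ bound, $\{|u^n|\ge1/2\}$ is covered by a bounded number of unit balls. Along a subsequence it is therefore covered by balls $B_R(x_n^j)$, $1\le j\le l$, where $R$ and $l$ are fixed and the centres diverge from each other.

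Let $0\le\chi\le1$ be a cutoff equal to $1$ on $B_R$. Outside these balls, $u^n$ takes values in the convex set $\{|y|\le1/2\}$, which omits $e$. So for large $n$,
$$\deg u^n=\sum_j\deg\big(\chi\,u^n(\cdot+x_n^j)\big).$$
Along a further subsequence, the summand with some fixed index $j$ is nonzero, and $u^n(\cdot+x_n^j)\to u$ weakly and locally uniformly. The limit satisfies $|u-e|\ge1/4$ everywhere and $|u|\le1/2$ outside $B_R$. Hence $\deg u=\deg(\chi u)\ne0$.

Thus $u$ minimizes $S_0$ on the open set $\mathcal O$. It is a nonzero solution with $S_0(u)<M$.

**Step 2: a least energy solution exists.** Every nonzero solution has $\max|u|\ge1/4$. Otherwise $g(u)=-p|u|^{p-2}u$, and testing with $u$ gives $u=0$.

Take nonzero solutions $u^n$ whose energies tend to the infimum, translated so that $|u^n(0)|\ge1/4$. A subsequence converges weakly and locally uniformly to some $u\ne0$. Testing with $\eta(u^n-u)$, for a cutoff $\eta\ge0$, gives
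$$\sum_i\int\eta\,\big(|\nabla u^n_i|^{p-2}\nabla u^n_i-|\nabla u_i|^{p-2}\nabla u_i\big)\cdot\nabla(u_i^n-u_i)\to0.$$
Since $p>2$, this implies $Du^n\to Du$ in $L^p_{\rm loc}$. So $u$ is a solution, and it has least energy by lower semicontinuity.

**Step 3: no nonzero solution is radial.** Let $U(|x|)$ be a solution. Then
$$r^{N-1}|U_i'|^{p-2}U_i'=-\int_0^rs^{N-1}\partial_iG_0(U)\,ds.$$
Hence $\mathcal H=\frac{p-1}p\sum_i|U_i'|^p+G_0(U)$ satisfies
$$\mathcal H(0+)=G_0(U(0))\le0,\qquad\mathcal H'=-\frac{N-1}r\sum_i|U_i'|^p\le0.$$
Since $r^{N-1}\mathcal H$ is integrable, $\mathcal H\equiv0$. Thus $U'\equiv0$ and $U\equiv0$.

**Step 4: making the potential positive somewhere.** Let $G\in C^2$ equal $G_0$ on $\{|y|\le L\}$ and be positive somewhere. Let $u$ be a solution of energy at most $M$ for either potential. By Lemma 11, $J(u)\le NM/p$. So the oscillation of $u$ on unit balls is bounded independently of $L$.

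Suppose $|u(x_0)|=L/2$ at some point. For large $L$, one component of $g(u)=-p|u|^{p-2}u$ then has constant sign and modulus at least $cL^{p-1}$ on $B_1(x_0)$. Testing that equation with a fixed cutoff gives $L^{p-1}\le C$, with $C$ independent of $L$.

For large $L$ this is impossible. Since $u$ is continuous and tends to $0$ at infinity, $|u|<L/2$ everywhere. The two systems therefore have the same solutions of energy at most $M$, with the same energies. Steps 1–3 now prove the theorem. ∎
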